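# Sharp bounds for dispersable book embeddings, and vertex-transitive counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernhart and Kainen conjectured that every $k$-regular bipartite graph has dispersable book thickness $k$. Alam et al. disproved this. We determine by how much it can fail: for every fixed $k\ge3$, the maximum dispersable book thickness of an $n$-vertex $k$-regular bipartite graph is $\Theta(n^{(k-2)/(2k-2)})$. Our upper bound also determines the order of the book thickness of random regular graphs, and of the maximum queue number of bounded-degree graphs. For all bounded-degree graphs, it improves Malitz's $O(\sqrt n)$ bound on book thickness by a power of $n$. Finally, we disprove the revised conjecture that vertex-transitive bipartite graphs are dispersable.

## 1. Introduction

Graphs are finite and simple. Given a linear order of the vertices, edges $ab$ and $cd$ *cross* if $a<c<b<d$, and *nest* if $a<c<d<b$.

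The *book thickness* $\mathrm{bt}(G)$ is the least $p$ such that, for some order, the edges can be split into $p$ classes, called *pages*, with no two edges of a page crossing. Requiring each page to be a matching gives the *dispersable book thickness* $\mathrm{dbt}(G)$. A graph is *dispersable* if $\mathrm{dbt}(G)$ equals its maximum degree. Replacing crossing by nesting in the definition of $\mathrm{bt}$ gives the *queue number* $\mathrm{qn}(G)$.

For $k\ge3$ put
$$\alpha=\alpha_k=\frac{k-2}{2k-2}=\frac12-\frac1{2k-2}.$$
We write "whp" for "with probability tending to 1 as $n\to\infty$".

### Previous results

Bernhart and Kainen [6] conjectured that regular bipartite graphs are dispersable. Alam, Bekos, Gronemann, Kaufmann and Pupyrev [1] gave counterexamples of degrees 3 and 4. The journal version, with Dujmović [2], shows that $\mathrm{dbt}$ is unbounded on $k$-regular bipartite graphs for each fixed $k\ge3$.

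The question whether *vertex-transitive* bipartite graphs are dispersable was raised in [1, 2]. It is recorded as a conjecture by Overbay, Joslin and Kainen [15], who prove it for circulants.

For fixed maximum degree $k$, the known quantitative bounds are as follows.

* Malitz [13] proved $\mathrm{bt}(G)=O(\sqrt n)$, and showed that some graphs need $\Omega(n^{1/2-1/k})$ pages. For fixed $k$, the parameters $\mathrm{bt}$ and $\mathrm{dbt}$ have the same order, by edge colouring.
* Balogh and Salazar [5] raised the lower bound to $\Omega(n^{\alpha})$. They also proved that a random $k$-regular graph has book thickness $o(\sqrt n)$ whp.
* Eppstein et al. [7, §7] list $O(\sqrt n)$ as the best worst-case upper bound, even for $k=3$, and ask to close the gap.
* The maximum queue number is $O(\sqrt n)$ (Heath, Leighton and Rosenberg [9]) and $\Omega(n^{1/2-1/k})$ (Wood [16]).

### New results

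**Theorem 1.** Fix $k\ge3$, and let $G$ have $n$ vertices and maximum degree at most $k$. The implied constants below depend only on $k$.

* **(a)** If $G$ is bipartite, then $\mathrm{dbt}(G)=O(n^{\alpha})$.
* **(b)** Every such $G$ satisfies $\mathrm{qn}(G)=O(n^{\alpha})$.
* **(c)** Every such $G$ satisfies $\mathrm{dbt}(G)=O(n^{1/2-1/(4k+2)})$.
* **(d)** If $G$ is a uniformly random $k$-regular graph, or a uniformly random $k$-regular bipartite graph with fixed equal sides, then whp $\mathrm{bt}(G)$, $\mathrm{dbt}(G)$ and $\mathrm{qn}(G)$ are all $\Theta(n^{\alpha})$.

Thus (a) and (b) are optimal up to constant factors. For example, the worst cubic counterexamples to the Bernhart–Kainen conjecture need $\Theta(n^{1/4})$ pages.

**Theorem 2.** There is an absolute constant $c>0$ such that the following holds for every sufficiently large $k$. Some connected $k$-regular bipartite Cayley graph $G$ of an elementary abelian 2-group, with at most $4k^4$ vertices, satisfies
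$$\mathrm{dbt}(G)\ge k+\frac{ck}{\log^3k}.$$

So the vertex-transitive conjecture is false, even if any constant number of extra pages is allowed.

The main contribution of Theorem 1 is the upper bounds. The lower-bound exponent for book thickness is due to Balogh and Salazar. Section 4 gives a short proof that covers both random models and queue layouts. We do not know whether (c) is optimal.

Our upper bound labels the vertices by vectors, with one coordinate for each subgraph in a cover by path-like subgraphs. This idea comes from the universal graphs of Alon and Capalbo [3]. Hendrey, Norin, Steiner and Turcotte [10] used random labellings of this kind to prove the bound $n^{\alpha+o(1)}$ for twin-width. Here we must control all monotone sequences of edges, and we do so while losing only a constant factor.

## 2. An ordering theorem

An *arc* of $G=(V,E)$ is an ordered pair $(u,v)$ with $uv\in E$. Fix an order on $V$ and a sign $\theta\in\{1,-1\}$. A *$\theta$-chain* is a sequence of arcs $(u_1,v_1),\dots,(u_r,v_r)$ such that $u_1<\dots<u_r$ and

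* $v_1<\dots<v_r$ if $\theta=1$;
* $v_1>\dots>v_r$ if $\theta=-1$.

**Proposition 3.** Fix integers $k\ge1$, $h\ge3$ and $s\in\{1,2\}$, and a sign $\theta$. Let $G$ have $n$ vertices and maximum degree at most $k$, and put $N=\lceil n^{1/(2h-s)}\rceil$. For $1\le i\le h$, let $\pi_i:V\to\mathbb Z_{>0}$ be an injection and let $\varepsilon_i:V\to\{1,-1\}$. Suppose that every edge $uv$ satisfies:

* **(H1)** $|\pi_i(u)-\pi_i(v)|\le4$ for at least $s$ indices $i$;
* **(H2)** $\varepsilon_i(u)+\theta\varepsilon_i(v)=0$ for every $i$ with $|\pi_i(u)-\pi_i(v)|\le2N$.

Then $V$ has a linear order in which every $\theta$-chain has length $O(N^{h-s})$.

The rest of this section proves the proposition. Constants depend only on $k$ and $h$, and we may assume that $N$ is large.

We use the following observation of Erdős and Tetali [8].

**Lemma 4.** Consider a family of independent random variables and finitely many events, each determined by a specified set of these variables. Let $\mu$ be the sum of the probabilities of the events. The probability that some $r$ events with pairwise disjoint variable sets all occur is at most $\mu^r/r!$.

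*Proof.* Events with pairwise disjoint variable sets are mutually independent. Take a union bound over the unordered $r$-tuples of such events. ∎

### 2.1. The labels

Choose independent uniform $z_{i,j}\in\mathbb Z_N$ for $1\le i\le h$ and $j\ge0$. Let $w_{i,j}\in\{0,\dots,N-1\}$ represent $z_{i,j+1}-z_{i,j}$. Define $g_i:\mathbb Z_{\ge0}\to\mathbb Z_N$ by
$$g_i(jN+r)=z_{i,j}+r+\min(r,w_{i,j})\qquad(0\le r<N).$$

These functions have three useful properties.

* At $r=N$ the formula would give $z_{i,j+1}=g_i((j+1)N)$. Hence every increment $g_i(t+1)-g_i(t)$ is 1 or 2.
* The integer $r+\min(r,w_{i,j})$ is strictly increasing in $r$ and lies in $[0,2N)$. Hence $g_i$ takes each value at most twice on each block $[jN,(j+1)N)$.
* Adding a constant to $z_{i,j}$ for all $j$ adds that constant to $g_i$. Hence the law of $g_i$ is invariant under adding constants.

Let $x_i(v)\in\{0,\dots,N-1\}$ represent $\varepsilon_i(v)\,g_i(\pi_i(v))$. Define the *label*, *prefix* and *key* of $v$ to be the integer vectors
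$$x(v)=(x_1(v),\dots,x_h(v)),\qquad y(v)=(x_1(v),\dots,x_{h-1}(v)),$$
$$\kappa(v)=\big(x(v),\ \varepsilon_h(v)\pi_h(v)\big).$$
Each label is uniformly distributed. The keys are distinct, since $\pi_h$ is positive and injective. **We order $V$ lexicographically by keys.**

Say that $v$ *uses* the variables $z_{i,j}$ and $z_{i,j+1}$, where $j=\lfloor\pi_i(v)/N\rfloor$. Thus $v$ uses $2h$ variables, and they determine $x(v)$. We need three facts.

**(F1)** At most $2N$ vertices use $z_{i,j}$. At most 8 of them have any prescribed value of $x_i$.

Indeed, there are two blocks, two signs, and at most two occurrences of a value of $g_i$ in a block.

**(F2)** For an arc $(u,v)$, the integer $x_i(u)+\theta x_i(v)$ lies in a fixed interval of $2N-1$ integers. If $|\pi_i(u)-\pi_i(v)|\le4$, it lies in a fixed set of at most 34 integers.

For the second statement, (H2) shows that this integer is congruent modulo $N$ to $\varepsilon_i(u)\big(g_i(\pi_i(u))-g_i(\pi_i(v))\big)$. It is therefore congruent to one of $-8,\dots,8$.

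**(F3)** For $d\in\mathbb Z_N^h$, let $m(d)$ be the expected number of arcs with $x(u)+\theta x(v)\equiv d\pmod N$. Then $\sum_d m(d)\le kn$. For any labels $a,a'$, the expected number of arcs with $(x(u),x(v))=(a,a')$ is
$$N^{-h}\,m(a+\theta a').$$

To prove this, fix an arc $(u,v)$ and work modulo $N$. We claim that the law of $(x_i(u),x_i(v))$ is invariant under adding $(t,-\theta t)$, for every $t$.

* If $|\pi_i(u)-\pi_i(v)|\le2N$, add $\varepsilon_i(u)t$ to $g_i$, and use $\varepsilon_i(u)\varepsilon_i(v)=-\theta$.
* Otherwise $x_i(u)$ and $x_i(v)$ depend on disjoint sets of variables, so they are independent and uniform.

Different coordinates are independent. Hence all $N^h$ pairs $(a,a')$ with a given value of $a+\theta a'$ modulo $N$ are equally likely. Summing over the arcs gives (F3).

### 2.2. Two estimates

**Claim 5.** Put $b=48h^2$. Whp, for every variable $z$ and every prefix $y$, at most $b$ vertices use $z$ and have prefix $y$.

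*Proof.* For $z=z_{i,j}$ with $i<h$, this follows from (F1).

Let $z=z_{h,j}$. For each of the at most $2N$ vertices $v$ using $z$, consider the event $y(v)=y$. It has probability $N^{-(h-1)}\le N^{-2}$. It is determined by the $2h-2$ variables used by $v$ whose first index is less than $h$. By Lemma 4, the probability that $3h$ such events with pairwise disjoint variable sets occur is at most $(2/N)^{3h}$.

At most $2n$ variables $z_{h,j}$ are used at all. So there are at most $2nN^{h-1}\le2N^{3h-2}$ relevant pairs $(z,y)$, and whp none of them has such a family of $3h$ events.

In that case, fix $(z,y)$ and take a maximal family of occurring events with pairwise disjoint variable sets. It involves at most $6h^2$ variables, all with first index less than $h$. By maximality, every vertex that uses $z$ and has prefix $y$ uses one of these variables. By (F1), there are at most $8\cdot6h^2=b$ such vertices. ∎

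A *staircase* is a sequence of $2N-1$ points of $\{0,\dots,N-1\}^2$ in which every step is $(1,0)$ or $(0,\theta)$. There are at most $4^N$ staircases. Along a staircase, the first coordinate plus $\theta$ times the second is strictly increasing.

For prefixes $y,y'$ and a staircase $P$, let $X(y,y',P)$ be the number of arcs $(u,v)$ with
$$y(u)=y,\qquad y(v)=y',\qquad (x_h(u),x_h(v))\in P.$$
Let $\mu(y,y',P)$ be its expectation.

**Claim 6.** Whp, simultaneously for all $y,y',P$,
$$X(y,y',P)=O\big(\mu(y,y',P)+N\big).$$

*Proof.* Fix a triple, write $\mu=\mu(y,y',P)$, and put $r=\lceil e^2\mu\rceil+2N$. The event that a given arc is counted is determined by the at most $4h$ variables used by its ends. By Lemma 4, the probability that $r$ counted arcs have pairwise disjoint variable sets is at most
$$(e\mu/r)^r\le e^{-2N}.$$
There are at most $N^{2h-2}4^N$ triples, and $4<e^2$. So whp this happens for no triple, and the conclusion of Claim 5 also holds.

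For any triple, a maximal family of counted arcs with pairwise disjoint variable sets then involves at most $4hr$ variables. Every counted arc has an end using one of them. By Claim 5, a variable is used by at most $b$ vertices of prefix $y$ and at most $b$ vertices of prefix $y'$. It therefore accounts for at most $2bk$ counted arcs. Thus $X(y,y',P)\le8hbkr$. ∎

### 2.3. Bounding the chains

Fix an outcome satisfying Claim 6. By (H1), any $\theta$-chain splits into at most $\binom hs$ subchains of the following kind: there is a set $I$ of $s$ indices such that $|\pi_i(u)-\pi_i(v)|\le4$ for every $i\in I$ and every arc $(u,v)$ of the subchain. It suffices to bound one such subchain $R$.

The lexicographic order on integer vectors is invariant under translation and is reversed by negation. Along $R$, both $\kappa(u)$ and $\theta\kappa(v)$ strictly increase.

**Case 1: $h\in I$.** The vectors $\kappa(u)+\theta\kappa(v)$ strictly increase along $R$, so they are distinct. By (H2), their last coordinate is $\varepsilon_h(u)(\pi_h(u)-\pi_h(v))\in[-4,4]$. Together with (F2), this gives
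$$|R|\le9\cdot34^s(2N)^{h-s}.$$

**Case 2: $h\notin I$.** Let $(y_1,y_1'),\dots,(y_q,y_q')$ be the distinct pairs $(y(u),y(v))$ occurring in $R$. Both $y(u)$ and $\theta y(v)$ weakly increase along $R$. Hence the vectors $y_j+\theta y_j'$ are distinct, and (F2) gives
$$q\le34^s(2N)^{h-1-s}.$$

Among the arcs of $R$ with prefix pair $(y_j,y_j')$, both $x_h(u)$ and $\theta x_h(v)$ weakly increase. Their points $(x_h(u),x_h(v))$ therefore lie on a single staircase $P_j$. By Claim 6,
$$|R|=O\Big(qN+\sum_{j=1}^q\mu(y_j,y_j',P_j)\Big).$$

Consider all the label pairs
$$(a,a')=\big((y_j,t),(y_j',t')\big),\qquad 1\le j\le q,\quad (t,t')\in P_j.$$
The integer vectors $a+\theta a'$ are pairwise distinct. Different values of $j$ give different prefixes, and different points of one staircase give different last coordinates. Each coordinate lies in an interval of $2N-1$ integers, so each residue in $\mathbb Z_N^h$ occurs at most $2^h$ times. By (F3),
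$$\sum_{j=1}^q\mu(y_j,y_j',P_j)\le\frac{2^h}{N^h}\sum_d m(d)\le\frac{2^hkn}{N^h}\le2^hkN^{h-s}.$$
So $|R|=O(N^{h-s})$ in this case too. This proves Proposition 3. ∎

## 3. The upper bounds in Theorem 1

**Lemma 7.** Let $G$ have maximum degree at most $k$, and suppose that in some vertex order every $\theta$-chain has length at most $\ell$. If $\theta=-1$, then $\mathrm{qn}(G)\le\ell$. If $\theta=1$, then $\mathrm{dbt}(G)\le(k+1)^3\ell$.

*Proof.* The $\theta$-chains are the chains of a strict partial order on the arcs. By Mirsky's theorem, the arcs split into at most $\ell$ antichains.

If $\theta=-1$, represent each edge by the arc directed from its smaller end. Nested edges are then comparable, so the antichains give a queue layout.

If $\theta=1$, properly colour the vertices with $k+1$ colours. Place the colour classes one after another on the spine, each in the given order. For classes $A$ before $B$, represent the edges between them by arcs from $A$ to $B$. Two such edges cross exactly when their arcs are comparable. So $\ell$ pages suffice for each pair of classes. By Vizing's theorem, each page splits into at most $k+1$ matchings. ∎

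Proposition 3 with $h=k$ and $s=2$ gives $\ell=O(N^{k-2})=O(n^\alpha)$.

We also use a simple fact. The union of two matchings consists of paths and even cycles. It is therefore bipartite, and its vertices can be numbered $1,\dots,n$ so that the numbers of adjacent vertices differ by at most 2. To see this, list the components consecutively, and list a cycle $v_1\cdots v_m$ as $v_1,v_m,v_2,v_{m-1},\dots$.

**Proof of (a).** By König's theorem, $E$ is a union of matchings $M_1,\dots,M_k$. Let $\pi_i$ be the numbering just described for $M_i\cup M_{i+1}$, with indices modulo $k$. Let every $\varepsilon_i$ equal $1$ on one side of $G$ and $-1$ on the other. Then (H1) and (H2) hold with $h=k$, $s=2$ and $\theta=1$. Apply Proposition 3 and Lemma 7. ∎

**Proof of (b).** We use the following theorem of Alon and Capalbo [3], also stated in [4, §3.2].

> An $n$-vertex graph of maximum degree at most $k$, where $k\ge2$, has $k$ spanning subgraphs such that every edge lies in exactly two of them, and each is isomorphic to a subgraph of the fourth power of the $n$-vertex path.

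This gives $\pi_1,\dots,\pi_k$ satisfying (H1) with $s=2$. Take $\theta=-1$ and $\varepsilon_i\equiv1$, so that (H2) holds. Apply Proposition 3 and Lemma 7. ∎

**Proof of (c).** Take $h=k+1$, $s=1$ and $\theta=1$. By Vizing's theorem, $E$ is a union of matchings $M_1,\dots,M_h$. Choose $\pi_i$ and $\varepsilon_i$ so that:

* the ends of each edge of $M_i$ receive consecutive integers and opposite signs;
* vertices in different components of $(V,M_i)$ receive integers more than $2N$ apart.

Then (H1) and (H2) hold. Proposition 3 and Lemma 7 give $\mathrm{dbt}(G)=O(n^{k/(2k+1)})$, which is the stated bound. ∎

**Proof of the upper bounds in (d).** Since $\mathrm{bt}\le\mathrm{dbt}$, parts (a) and (b) leave only $\mathrm{dbt}$ of the random $k$-regular graph.

We use two standard contiguity theorems. Consider the following models on $\{1,\dots,n\}$:

* for odd $k\ge3$, the union of $k$ independent uniform perfect matchings [11, 14];
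* for even $k\ge4$, the union of $k/2$ independent uniform Hamilton cycles [12].

In each model, the constituents are edge-disjoint with probability bounded away from zero. Any property that holds whp conditional on this event also holds whp for the uniform $k$-regular graph. See also the survey [17]. It therefore suffices to prove the bound whp in the unconditioned models, with repeated edges merged.

Take $h=k$, $s=2$ and $\theta=1$. We show that whp (H1) and (H2) hold after deleting $O(N^{k-2})$ edges. Each deleted edge can then be given its own page.

*Odd $k$.* Let the matchings be $M_1,\dots,M_k$. Let $\pi_i$ be the numbering above for $M_i\cup M_{i+1}$, and let $\varepsilon_i$ be a proper 2-colouring of this union. Choose both as functions of $M_i$ and $M_{i+1}$ only.

Let $Q_i$ be the set of unordered pairs of distinct vertices with $|\pi_i(u)-\pi_i(v)|\le2N$. Then $|Q_i|\le2Nn$. Delete $M_j\cap Q_i$ whenever $j\notin\{i,i+1\}$. The remaining edges satisfy (H1) and (H2).

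For such $i$ and $j$, condition on $M_i$ and $M_{i+1}$, and put $Y=|M_j\cap Q_i|$. Then
$$\mathbb EY=\frac{|Q_i|}{n-1}\le3N,\qquad \mathbb E[Y(Y-1)]\le\frac{|Q_i|^2}{(n-1)(n-3)}.$$
Thus $\operatorname{Var}Y\le\mathbb EY+2(\mathbb EY)^2/(n-3)=O(N)$. By Chebyshev's inequality, $Y\le4N$ whp. So whp only $O(N)$ edges are deleted.

*Even $k$.* For the $j$-th Hamilton cycle, let $\pi_{2j-1}=\pi_{2j}$ number its vertices consecutively by $1,\dots,n$. Put $\varepsilon_i(v)=(-1)^{\pi_i(v)}$. For each $j$, delete the edge of the $j$-th cycle joining positions 1 and $n$. Also delete every edge of the other cycles whose ends are within $2N$ in $\pi_{2j}$.

The remaining edges satisfy (H1) and (H2). A fixed pair belongs to a uniform Hamilton cycle with probability $2/(n-1)$, so the expected number of deleted edges is $O(N)$. By Markov's inequality, whp at most $N^2\le N^{k-2}$ edges are deleted. ∎

## 4. The matching lower bound

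**Lemma 8.** For fixed $k$ there is a constant $C$ such that, for $1\le p\le n$, at most $(Cnp^{k-1})^n$ graphs on $\{1,\dots,n\}$ with $kn/2$ edges satisfy $\min(\mathrm{bt}(G),\mathrm{qn}(G))\le p$.

*Proof.* Take a book embedding or a queue layout with $p$ edge classes. Cut the vertex order into $t=\lceil n/p\rceil\le2n/p$ intervals, each of size at most $p$. There are at most $t^n$ ways to assign the vertices to the intervals.

In each class, contract the intervals, discard loops and merge parallel edges. This gives an ordered graph on $\{1,\dots,t\}$ with no crossing pair (for a book) or no nested pair (for a queue). It has at most $2t$ edges: in the first case it is outerplanar, and in the second its edges $ij$ have distinct sums $i+j$.

This ordered graph is determined by the numbers of left and right neighbours of its vertices. Indeed, in a left-to-right scan, its edges close in last-in-first-out order (book) or first-in-first-out order (queue). These $2t$ numbers have sum at most $4t$, so there are at most $\binom{6t}{2t}\le2^{6t}$ possibilities. For all $p$ classes together, there are at most $2^{6pt}\le2^{12n}$ possibilities.

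Given these data, every edge of $G$ lies inside an interval or joins one of at most $2pt$ specified pairs of intervals. This leaves at most $(2p+1)tp^2\le6np^2$ candidate edges. The number of graphs is therefore at most
$$2\,(2n/p)^n\,2^{12n}\,(12ep^2/k)^{kn/2}\le(Cnp^{k-1})^n.\qquad∎$$

By the standard enumeration of regular graphs and regular bipartite graphs (see [17]), each model in Theorem 1(d) contains at least $(c_0n^{k/2})^n$ graphs for all large admissible $n$, where $c_0=c_0(k)>0$.

Take $p=\lfloor c_1n^\alpha\rfloor$. Since $1+\alpha(k-1)=k/2$, Lemma 8 bounds the probability that $\min(\mathrm{bt}(G),\mathrm{qn}(G))\le p$ by $(Cc_1^{k-1}/c_0)^n$. This tends to zero when $c_1$ is small enough. As $\mathrm{dbt}\ge\mathrm{bt}$, the proof of Theorem 1 is complete. ∎

## 5. Vertex-transitive counterexamples

We first show that, in a dispersable book embedding with few spare pages, the cyclic shift along the spine nearly preserves numbers of common neighbours. We then construct a Cayley graph in which no cyclic permutation of the vertices can do this.

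Write $\Gamma(u)$ for the neighbourhood of $u$, and put $\lambda(u,v)=|\Gamma(u)\cap\Gamma(v)|$.

### 5.1. The cyclic shift

**Lemma 9.** Let $G$ be $k$-regular on $n>2$ vertices, with a dispersable book embedding in $p$ pages. Let $\sigma$ send each vertex to its cyclic successor on the spine. Put
$$\delta(u)=\big|\Gamma(\sigma u)\,\triangle\,\sigma^{-1}\Gamma(u)\big|.$$
Then
$$\sum_u\delta(u)\le8(p-k+1)n,\tag{1}$$
and for all vertices $u,v$,
$$|\lambda(\sigma u,\sigma v)-\lambda(u,v)|\le\delta(u)+\delta(v).\tag{2}$$

*Proof.* Inequality (2) follows from $\lambda(u,v)=|\sigma^{-1}\Gamma(u)\cap\sigma^{-1}\Gamma(v)|$.

Call an arc $(u,v)$ *exceptional* if $\sigma u$ and $\sigma^{-1}v$ are not adjacent. The sets $\Gamma(\sigma u)$ and $\sigma^{-1}\Gamma(u)$ have equal size. Hence $\sum_u\delta(u)$ is twice the number of exceptional arcs.

Place the vertices clockwise on a circle, and fix a nonempty page. Suppose that it leaves $a$ vertices unmatched and has $b$ edges joining cyclically consecutive vertices. Its edges are disjoint chords. They cut the disc into regions, whose adjacency graph is a tree. The degree of a region is its number of bounding chords.

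Associate the arc $(u,v)$ with the region bordering the chord $uv$ on the side of the clockwise part of the circle from $u$ to $v$. A region of degree $j$ receives exactly $j$ arcs. If the region of $(u,v)$ has degree 2 and has no unmatched vertex on its boundary, then its other chord joins $\sigma u$ to $\sigma^{-1}v$. In that case $(u,v)$ is not exceptional.

Let $f_1$ be the number of regions of degree 1. Let $f_2$ be the number of regions of degree 2 having an unmatched vertex. Each unmatched vertex belongs to exactly one region. A degree-1 region with no unmatched vertex is cut off by an edge between consecutive vertices, and each such edge cuts off only one such region. Hence $f_1+f_2\le a+b$.

In a tree with $f_1\ge2$ leaves,
$$\sum_{\deg\ge3}\deg\ \le\ 3\sum_{\deg\ge3}(\deg-2)=3(f_1-2).$$
So the page has at most $4f_1+2f_2\le4(a+b)$ exceptional arcs.

Every vertex is unmatched in exactly $p-k$ pages. Summing over the nonempty pages therefore gives $\sum a\le(p-k)n$. Also $\sum b\le n$. This proves (1). ∎

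### 5.2. The construction

Let $k$ be large, and put
$$d=\lceil4\log_2k\rceil,\qquad L=\Big\lfloor\frac{k}{d(d+1)}\Big\rfloor\ge4.$$
Let $e_1,\dots,e_d$ be the standard basis of $\mathbb F_2^d$.

Choose $T\subseteq\mathbb F_2^d$ of size $k-Ld(d+1)/2$ such that every sum of two or four distinct elements of $T$ has Hamming weight at least 5. This can be done greedily. A new element need only avoid the Hamming balls of radius 4 around the sums of one or three earlier elements. These balls cover at most $k^3(d+1)^4<2^d$ points.

Since $Ld(d+1)/2\le k/2\le|T|$, we can choose disjoint sets $T_1,\dots,T_d\subseteq T$ with $|T_i|=iL$. The *cluster* of $t\in T$ is $\{t,t+e_i\}$ if $t\in T_i$, and is $\{t\}$ if $t$ lies in no $T_i$. The clusters are disjoint. Their union $S$ has exactly $k$ elements.

Let $G$ be the Cayley graph of $\mathbb F_2^d\times\mathbb F_2$ with connection set $S\times\{1\}$. It is $k$-regular and bipartite, with sides $V_j=\mathbb F_2^d\times\{j\}$ for $j=0,1$. It has $n=2^{d+1}\le4k^4$ vertices. It is connected because each $e_i$ is a sum of two elements of $S$. We identify $e_i$ with $(e_i,0)$.

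**Lemma 10.** Let $u\ne v$. If $u+v=e_i$, then $\lambda(u,v)=2iL$. If $u+v\notin\{e_1,\dots,e_d\}$, then $\lambda(u,v)\le4$.

*Proof.* Vertices on different sides have no common neighbours. If $u+v=(g,0)$ with $g\ne0$, then $\lambda(u,v)$ counts the ordered pairs $(s,s')\in S^2$ with $s+s'=g$.

Pairs within a cluster contribute $2iL$ when $g=e_i$, and contribute nothing for other $g$.

Suppose that $s$ and $s'$ lie in the clusters of distinct $t,t'\in T$. Then $g$ is within Hamming distance 2 of $t+t'$. So $g$ has weight at least 3, and is not a basis vector. Moreover, $g$ determines $\{t,t'\}$: two different such pairs would give a sum of two or four distinct elements of $T$ of weight at most 4. Thus there are at most four choices of $s$, and $s$ determines $s'$. ∎

### 5.3. Proof of Theorem 2

Take a dispersable book embedding of $G$ in $p$ pages, and let $\sigma$ and $\delta$ be as in Lemma 9. Call $u$ *good* if $\delta(u)<L/2$. By (1), at most $\beta n$ vertices are not good, where
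$$\beta=\frac{16(p-k+1)}{L}.$$

Put $f(u)=\sigma u+u$. If $u$ and $u+e_i$ are both good, then (2) gives
$$\big|\lambda(\sigma u,\sigma(u+e_i))-2iL\big|<L.$$
Since $L\ge4$, Lemma 10 forces $\sigma(u+e_i)=\sigma u+e_i$. That is, $f(u+e_i)=f(u)$.

Choose $u$ and $v$ independently and uniformly from one side $V_j$. Pass from $u$ to $v$ by replacing the $d$ coordinates one at a time. Each of the $d+1$ vertices in this sequence is uniform on $V_j$, so it fails to be good with probability at most $2\beta$. If all of them are good, then $f(u)=f(v)$. Hence
$$\Pr[f(u)\ne f(v)]\le2\beta(d+1).$$
By fixing a suitable $v$, we obtain an element $a_j$ such that $f(u)=a_j$ for all but a fraction $2\beta(d+1)$ of the vertices $u\in V_j$.

Let $H$ be the subgroup generated by $a_0$ and $a_1$, so that $|H|\le4$. We have shown that at most $2\beta(d+1)n$ vertices $u$ satisfy $\sigma u\notin u+H$.

On the other hand, $\sigma$ is a single cycle of length $n>4$, so it maps no coset of $H$ into itself. Each of the at least $n/4$ cosets therefore contains such a vertex. Thus $2\beta(d+1)\ge1/4$, which gives
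$$p\ \ge\ k-1+\frac{L}{128(d+1)}\ =\ k+\Omega\Big(\frac{k}{\log^3k}\Big).\qquad∎$$

## 6. What remains open

For graphs of maximum degree $k$ that need not be bipartite, the maximum book thickness is now between $\Omega(n^{1/2-1/(2k-2)})$ and $O(n^{1/2-1/(4k+2)})$. We have not determined its exponent. Theorem 2 requires large degree, so it does not decide whether cubic vertex-transitive bipartite graphs are dispersable.
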